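\documentclass[12pt,a4paper]{amsart}

\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title[Determinants outside the Hodge--Riemann cone]{A short proof that Nakano-positive determinants can leave the Hodge--Riemann cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chen answered a question of Dinh and Nguy\^en by showing that, whenever $2\leqslant k\leqslant n-2$, the determinant of a Nakano positive $k\times k$ matrix of $(1,1)$-forms on $\C^n$ can fail the hard Lefschetz property in bidegree $(1,n-k-1)$.
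We give a simpler proof, in which the determinant is a polynomial in commuting variables of square zero and the obstruction, in every rank, is the positivity of $(a+b)^2+b^2$.
We also give short elementary proofs of Chen's two theorems on simultaneously diagonalizable matrices.
\end{abstract}
\maketitle

\section{Introduction}

Denote by $\Lambda^{p,q}$ the space of constant $(p,q)$-forms on $\C^n$.
A real $(k,k)$-form $\Omega$ has a Lefschetz map in each bidegree with $p+q=n-k$:
\[
 L_\Omega^{p,q}\colon\Lambda^{p,q}\longrightarrow\Lambda^{n-q,n-p},
 \qquad\alpha\longmapsto\alpha\wedge\Omega.
\]
These maps are bijective when $\Omega$ is a power of a K\"ahler form and, by Timorin \cite{Timorin}, when it is a product of K\"ahler forms.
Dinh and Nguy\^en \cite{DN} placed such products in a larger set, the \emph{Hodge--Riemann cone}.
A closed form on a compact K\"ahler manifold that takes its values in this cone satisfies the hard Lefschetz theorem and the Hodge--Riemann relations in cohomology.
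A product of K\"ahler forms is the determinant of a diagonal Griffiths positive matrix, which suggests the following question.

\begin{problem}[Dinh--Nguy\^en {\cite[Problem~2.3]{DN}}]\label{prob:DN}
If $M$ is a Griffiths positive matrix of $(1,1)$-forms, must $\det M$ lie in the Hodge--Riemann cone?
\end{problem}

Chen \cite{Chen26} gave a negative answer, with examples that he attributes to AI.
He also reports an independent counterexample of Enhan Li for $k=2$, which we have not seen.
Our main purpose is to give a simpler proof of Chen's theorem.

\begin{maintheorem}[Chen]\label{thm:main}
Let $n\geqslant4$ and $2\leqslant k\leqslant n-2$.
Then $L_{\det M}^{1,n-k-1}$ has a nonzero kernel for some Nakano positive Hermitian $k\times k$ matrix $M$ of constant $(1,1)$-forms on $\C^n$.
Hence $M$ is Griffiths positive and $\det M$ lies outside the Hodge--Riemann cone.
\end{maintheorem}

The proof in \cite[Section~3]{Chen26} starts from a $2\times2$ block with off-diagonal entry $E_{12}+E_{34}$, in the notation of Section~\ref{sec:prelim}.
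It writes down a four-term kernel vector, verifies two signed identities in the exterior algebra, expands the determinant in rank $k$, and solves an equation depending on $k$ for the parameter.

We delete $E_{34}$ from that block.
The determinant becomes a polynomial in the commuting forms $V_j$, and the only sign to check is $E_{12}E_{21}=-V_1V_2$.
We then compute at a \emph{semipositive} matrix, where raising the rank only multiplies the determinant by a monomial.
There the associated quadratic form has two positive directions, whereas that of a K\"ahler power has one, so an eigenvalue vanishes in between.
No kernel vector has to be found, and the computation at the semipositive matrix is the same for all $n$ and $k$.
Unlike Chen's argument, this does not give a formula for the singular parameter, which the theorem does not require.
Reaching a singular Lefschetz map by twisting a semipositive object is the idea behind Ross--Toma's example \cite[Example~9.2]{RT}.
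Positive polynomials in the $V_j$ that fail hard Lefschetz already occur in Berndtsson--Sibony \cite[Section~9]{BS}.

The other two main results of \cite{Chen26} also have short proofs.
They concern the \emph{simultaneously diagonalizable} (SD) matrices of \cite{Chen22}, those that can be written in suitable linear coordinates as $M=\sum_jB_jV_j$ with constant Hermitian matrices $B_j$.

\begin{maintheorem}[Chen]\label{thm:sd}
Suppose that $2\leqslant k\leqslant n-2$ and that $M$ is a Griffiths positive SD matrix of size $k$ on $\C^n$.
Then $L_{\det M}^{1,n-k-1}$ is bijective.
For any reference K\"ahler form, $\det M$ is Hodge--Riemann in all bidegrees $(p,q)$ such that $p+q=n-k$ and $\min(p,q)\leqslant1$.
\end{maintheorem}

Chen deduces this from the theory of Lorentzian polynomials \cite{BH} and the equality case of a generalized Alexandrov--Fenchel inequality \cite[Theorem~8.2]{RSW}.
We replace both by the sign of a logarithmic derivative.
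That operators of the type $x+\partial$ preserve zero-free half-planes is classical; see Lieb--Sokal \cite{LS}.
Marcus, Spielman and Srivastava \cite{MSS} apply such operators to determinants, as we do.

\begin{maintheorem}[Chen]\label{thm:sdneg}
Let $n\geqslant6$ and $2\leqslant k\leqslant n-4$.
Then $L_{\det M}^{2,n-k-2}$ has a nonzero kernel for some Griffiths positive SD matrix $M$ of size $k$ on $\C^n$.
Hence $\det M$ lies outside the Hodge--Riemann cone.
\end{maintheorem}

Like Chen, we start from Ross--Toma's example, raise the rank one step at a time, and conclude by continuity.
We only need a lower bound for a number of negative eigenvalues.
This avoids the factorization of a $15\times15$ determinant, the auxiliary spectral computation, and the second perturbation in \cite[Section~5]{Chen26}.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}.
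Sections~\ref{sec:sd} and~\ref{sec:sdneg} prove Theorems~\ref{thm:sd} and~\ref{thm:sdneg}; they are not needed for Theorem~\ref{thm:main}.
None of the proofs relies on a result from the papers cited above.

\section{Preliminaries}\label{sec:prelim}

Put $[n]=\{1,\ldots,n\}$ and
\[
 E_{\mu\nu}=\frac{\ii}{2}dz_\mu\wedge d\bar z_\nu,\qquad
 V_j=E_{jj},\qquad V_I=\prod_{j\in I}V_j,\qquad
 \omega_0=\sum_{j=1}^nV_j.
\]
Forms of even degree commute, and we omit the wedge sign between them.
We have $V_j^2=0$, so that $\omega_0^k=k!\sum_{|I|=k}V_I$.
Exchanging $d\bar z_1$ and $d\bar z_2$ gives $E_{12}E_{21}=-V_1V_2$.

\subsection{Hodge--Riemann forms}

\begin{definition}[{\cite[Definition~2.1]{DN}}]\label{def:HR}
Fix a K\"ahler form $\omega$ and let $p+q=n-k$.
Call a real $(k,k)$-form \emph{Hodge--Riemann for $(p,q)$} if it can be joined to $\omega^k$ by a continuous path of real $(k,k)$-forms $\Omega_t$ along which all the maps $L_{\Omega_t\omega^{2r}}^{p-r,q-r}$, $0\leqslant r\leqslant\min(p,q)$, are bijective.
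The \emph{Hodge--Riemann cone} is the set of forms with this property in all such bidegrees.
\end{definition}

Thus a form with a singular Lefschetz map is outside the cone, whatever $\omega$ is.
The source and target of a Lefschetz map have the same dimension, so it is bijective exactly when it is injective.

\subsection{Griffiths and Nakano positivity}

Let $M=(\alpha_{ab})$ be a $k\times k$ matrix of $(1,1)$-forms with $\alpha_{ba}=\overline{\alpha_{ab}}$.
Write $\alpha_{ab}=\sum_{\mu,\nu}A_{ab\mu\nu}E_{\mu\nu}$ and set
\[
 h_M(u)=\sum_{a,b,\mu,\nu}A_{ab\mu\nu}\,u_{a\mu}\overline{u_{b\nu}},
 \qquad u\in\C^k\otimes\C^n.
\]
One calls $M$ \emph{Nakano positive} if $h_M(u)>0$ for all $u\ne0$, and \emph{Griffiths positive} if this holds for all nonzero $u$ of the form $\theta\otimes\xi$.
The first condition implies the second.
For $M=\sum_jB_jV_j$ we have $h_M(\theta\otimes\xi)=\sum_j|\xi_j|^2\,\theta^{\mathsf T}B_j\bar\theta$, so Griffiths positivity means that all $B_j$ are positive definite.

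\subsection{From a degenerate quadratic form to a kernel}

For $J\subset[n]$, let $\A_J^r$ be the real span of the $V_I$ with $I\subset J$ and $|I|=r$, and abbreviate $\A_{[m]}^r$ to $\A_m^r$.
For a polynomial $\Phi$ in $V_1,\ldots,V_n$, let $\int_m\Phi$ denote the coefficient of $V_1\cdots V_m$ in $\Phi$.

\begin{lemma}\label{lem:kernel}
Let $\Omega\in\A_n^k$ and $m=k+2r\leqslant n$.
If the quadratic form $\gamma\mapsto\int_m\gamma^2\Omega$ on $\A_m^r$ is degenerate, then $L_\Omega^{r,n-k-r}$ has a nonzero kernel.
\end{lemma}

\begin{proof}
Take $\gamma\ne0$ in the radical.
For each $r$-subset $R\subset[m]$, the coefficient of $V_{[m]\setminus R}$ in $\gamma\Omega$ is $\int_mV_R\gamma\Omega=0$.
So every monomial occurring in $\gamma\Omega$ has a factor $V_j$ with $j>m$.
Hence $\Omega$ annihilates the nonzero form $\gamma\wedge d\bar z_{m+1}\wedge\cdots\wedge d\bar z_n$, whose bidegree is $(r,n-k-r)$.
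\end{proof}

Multiplying by the remaining $d\bar z_j$ is also how the dimension is raised in \cite{Chen26}.

\section{Counterexamples in bidegree \texorpdfstring{$(1,n-k-1)$}{(1,n-k-1)}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=k+2$ and
\[
 N=\begin{pmatrix}V_1+V_3&E_{12}\\E_{21}&V_2+V_4\end{pmatrix}
 \oplus\diag(V_5,\ldots,V_m),
 \qquad M_t=(1-t)N+t\omega_0I_k,
\]
where the second block of $N$ is empty if $k=2$.
For $0<t\leqslant1$ the matrix $M_t$ is Nakano positive, because
\[
 h_{M_t}(u)=(1-t)\Bigl(|u_{11}+u_{22}|^2+\sum_{a=1}^k|u_{a,a+2}|^2\Bigr)+t|u|^2.
\]
Since $E_{12}E_{21}=-V_1V_2$, we have $\det M_t\in\A_n^k$ for all $t$, and
\[
 \det M_0=(2V_1V_2+V_1V_4+V_2V_3+V_3V_4)\,V_5\cdots V_m,
 \qquad\det M_1=\omega_0^k.
\]
Let $\lambda(t)$ be the second largest eigenvalue, counted with multiplicity, of the quadratic form
\[
 Q_t(x)=\int_m(x_1V_1+\cdots+x_mV_m)^2\det M_t,\qquad x\in\R^m.
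\]

At $t=0$ we have $Q_0(x)=2(2x_3x_4+x_2x_3+x_1x_4+x_1x_2)$, so
\[
 Q_0(a,a,b,b,0,\ldots,0)=2\bigl((a+b)^2+b^2\bigr).
\]
Thus $Q_0$ is positive definite on a plane, and $\lambda(0)>0$.

At $t=1$ we have $Q_1(x)=k!\bigl((\sum x_j)^2-\sum x_j^2\bigr)$.
Thus $Q_1$ is negative definite on the hyperplane $\sum x_j=0$, and $\lambda(1)<0$.

By continuity, $\lambda(t)=0$ for some $t\in(0,1)$.
For this $t$ the form $Q_t$ is degenerate, and Lemma~\ref{lem:kernel} with $r=1$ shows that $M=M_t$ has the required property.
\end{proof}

\section{Zero-free polynomials and the SD condition}\label{sec:sd}

Let $M=\sum_jB_jV_j$ with all $B_j$ positive definite, and put $f(w)=\det\sum_jw_jB_j$.
\emph{Every monomial of degree $k$ has a positive coefficient in $f$.}
To see this, write each $B_j$ as $\varepsilon I_k=\varepsilon\sum_ae_ae_a^*$ plus a sum of matrices $uu^*$, with $\varepsilon>0$ small.
The Cauchy--Binet formula
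\[
 \det\sum_\rho y_\rho u_\rho u_\rho^*
 =\sum_{|T|=k}\bigl|\det(u_\rho)_{\rho\in T}\bigr|^2\prod_{\rho\in T}y_\rho
\]
then shows that $f-\varepsilon^k(\sum_jw_j)^k$ has nonnegative coefficients.
In particular, with $\partial_j=\partial/\partial w_j$ and $\partial_I=\prod_{j\in I}\partial_j$,
\[
 \Omega:=\det M=\sum_{|I|=k}d_IV_I,\qquad d_I=\partial_If(0)>0.
\]
For $J\subset[n]$, let $\Omega_J$ be the part of this sum with $I\subset J$.

\subsection{Injectivity in degree one}

\begin{proposition}\label{prop:inj}
If $|J|=k+2$, then multiplication by $\Omega_J$ is injective on $\A_J^1$.
\end{proposition}

\begin{proof}
Suppose that $\gamma\Omega_J=0$ with $\gamma=\sum_{j\in J}x_jV_j\ne0$ and $x_j\in\R$.
Renumber so that $J=[m]$, $m=k+2$, and $x_1\ne0$.
Restrict $f$ to $\C^m$ by setting the other variables equal to zero, and define
\[
 g_0=f,\qquad g_j=(x_j+\partial_j)g_{j-1}\quad(1\leqslant j\leqslant m).
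\]
As $f$ is homogeneous of degree $k$, we have $g_j(0)=\sum_{I\subset[j],\,|I|=k}d_I\prod_{i\in[j]\setminus I}x_i$.
Therefore
\[
 g_k(0)=d_{[k]}>0,\qquad
 g_{k+1}(0)=\int_{k+1}\gamma\Omega_J=0,\qquad
 g_m(0)=\frac12\int_m\gamma^2\Omega_J=0.
\]
The last two equations give $\partial_mg_{k+1}(0)=0$.
So the function
\[
 \varphi(s)=(g_{k+1}/g_k)(0,\ldots,0,s)
\]
is holomorphic near $0$, and $\varphi(0)=\varphi'(0)=0$.

Let $\mathcal T$ be the set of $w\in\C^m\setminus\R^m$ with $\im w_i\geqslant0$ for all $i$.
We claim that for $0\leqslant j\leqslant k$,
\begin{equation}\label{eq:halfplane}
 g_j\ne0\quad\text{and}\quad\im(g_{j+1}/g_j)<0\qquad\text{everywhere on }\mathcal T.
\end{equation}
The polynomial $g_0$ has no zero on $\mathcal T$, because $\im\bigl(v^*(\sum_iw_iB_i)v\bigr)>0$ for $w\in\mathcal T$ and $v\ne0$.
Suppose that $g_j$ has no zero on $\mathcal T$, where $j\leqslant k$.
Put $Z=\{i\leqslant j:x_i=0\}$ and $d=k-|Z|$; then $d\geqslant1$ since $x_1\ne0$.
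The homogeneous part of highest degree of $g_j$ is a nonzero multiple of $\partial_Zf$.
It has degree $d$ and contains the monomial $w_{j+1}^d$, since all coefficients of $f$ are positive.
Hence, for $w\in\mathcal T$, the polynomial $s\mapsto g_j(w+se_{j+1})$ has degree $d$.
Its roots $s_1,\ldots,s_d$ have negative imaginary parts, because $w+se_{j+1}\in\mathcal T$ when $\im s\geqslant0$.
Taking its logarithmic derivative at $s=0$, we find
\[
 \im\frac{g_{j+1}(w)}{g_j(w)}
 =\im\Bigl(x_{j+1}-\sum_{\nu=1}^d\frac1{s_\nu}\Bigr)
 =\sum_{\nu=1}^d\frac{\im s_\nu}{|s_\nu|^2}<0.
\]
In particular $g_{j+1}$ has no zero on $\mathcal T$, and \eqref{eq:halfplane} follows by induction.

The case $j=k$ gives $\im\varphi(s)<0$ for $\im s>0$.
So $\varphi$ is not identically zero, and $\varphi(s)=cs^\ell+O(s^{\ell+1})$ with $c\ne0$ and $\ell\geqslant2$.
Because $\ell\geqslant2$, the open upper half-plane contains a ray from the origin on which $\im(cs^\ell)>0$.
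On this ray $\im\varphi(s)>0$ for small $s$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sd}}

\begin{proof}
The forms $dz_H\wedge d\bar z_K\wedge V_S$, with $H,K,S\subset[n]$ pairwise disjoint, are a basis of the exterior algebra.
Multiplication by $\Omega$ preserves the span of those with given $H$ and $K$.
On that span it acts as multiplication by $\Omega_J$, where $J=[n]\setminus(H\cup K)$.
In bidegree $(1,n-k-1)$ there are two cases.
If $|H|=1$, then $S=\varnothing$, $|J|=k$, and $\Omega_J=d_JV_J\ne0$.
If $H=\varnothing$, then $|S|=1$, $|J|=k+2$, and we have the complexification of the injective map of Proposition~\ref{prop:inj}.
Hence $L_\Omega^{1,n-k-1}$ is bijective, and so is its conjugate $L_\Omega^{n-k-1,1}$.

The passage to the Hodge--Riemann property follows the positivity and deformation argument of \cite[Section~2]{Chen26}.
Let $\omega$ be any K\"ahler form, let $r\in\{0,1\}$, and put $d=n-k-2r$.
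For small $\varepsilon>0$, both $\Omega-\varepsilon\omega_0^k$ and $\omega-\varepsilon\omega_0$ are sums of products of forms $\ii\,\xi\wedge\bar\xi$ with $\xi\in\Lambda^{1,0}$.
The same is then true of $\Omega\omega^{2r}-\varepsilon^{1+2r}\omega_0^{n-d}$.
For $0\ne\alpha\in\Lambda^{d,0}$, multiplying $(\ii)^{d^2}\alpha\wedge\bar\alpha$ by a product of $n-d$ such forms gives $(\ii)^{n^2}\beta\wedge\bar\beta\geqslant0$, where $\beta=\alpha\wedge\xi_1\wedge\cdots\wedge\xi_{n-d}$.
Hence
\[
 (\ii)^{d^2}\alpha\wedge\bar\alpha\wedge\Omega\omega^{2r}
 \geqslant\varepsilon^{1+2r}(\ii)^{d^2}\alpha\wedge\bar\alpha\wedge\omega_0^{n-d}>0.
\]
So $L_{\Omega\omega^{2r}}^{d,0}$ and its conjugate are bijective.

We have shown that, when $\min(p,q)\leqslant1$, all maps in Definition~\ref{def:HR} are bijective for the determinant of any Griffiths positive SD matrix.
Now join $M$ to $\omega_0I_k$, and then to $\omega I_k$, by line segments.
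Every matrix on this path is Griffiths positive and SD; on the second segment it is $\eta I_k$ for a K\"ahler form $\eta$, and we use coordinates that diagonalize $\eta$.
The determinants form the required path from $\Omega$ to $\omega^k$.
\end{proof}

\section{SD counterexamples in bidegree \texorpdfstring{$(2,n-k-2)$}{(2,n-k-2)}}\label{sec:sdneg}

\subsection{Negative directions for the Ross--Toma form}

Put $W_i=V_{2i-1}+V_{2i}$ for $i=1,2,3$, put $\eta_j=V_1+\cdots+V_j$, and define
\[
 \Pi_6=W_1W_2+W_2W_3+W_3W_1,\qquad
 \Pi_{j+1}=\Pi_j\eta_{j+1}\quad(6\leqslant j<n).
\]
The form $\Pi_6$ corresponds to the second Chern class on $(\mathbf P^2)^3$ in \cite[Example~9.2]{RT}.
The induction step below is a one-vector version of the block elimination in \cite[Section~5]{Chen26}.

\begin{lemma}\label{lem:negative}
For $6\leqslant j\leqslant n$, the quadratic form $q_j(\gamma)=\int_j\gamma^2\Pi_j$ is negative definite on some $j$-dimensional subspace of $\A_j^2$.
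\end{lemma}

\begin{proof}
For $j=6$, let $D_i=V_{2i-1}-V_{2i}$ for $i=1,2,3$.
Then
\[
 W_i^3=0,\qquad D_iW_i=0,\qquad D_i^2=-W_i^2,\qquad\int_6W_1^2W_2^2W_3^2=8.
\]
In particular, $\int_6$ vanishes on any monomial in the $W$'s and $D$'s in which some $D_i$ occurs exactly once.
With indices taken modulo $3$, it follows that
\[
 q_6\Bigl(\sum_i\bigl(a_iW_i^2+b_iW_{i+1}W_{i+2}+c_iD_i(W_{i+1}+W_{i+2})\bigr)\Bigr)
 =16\sum_i(a_ib_i+b_ib_{i+1}-c_i^2).
\]
For $a_i=-b_i-b_{i+1}$ this equals $-16\sum_i(b_i^2+c_i^2)$, which is negative definite in six variables.

To pass from $j$ to $j+1$, take $\alpha\in\A_j^2$ and $c\in\R$, and put $\gamma=(\alpha-c\eta_j^2)+c\eta_jV_{j+1}$.
The coefficient of $V_{j+1}$ in $\gamma^2(\eta_j+V_{j+1})$ is
\[
 (\alpha-c\eta_j^2)^2+2c\eta_j^2(\alpha-c\eta_j^2)=\alpha^2-c^2\eta_j^4.
\]
So $q_{j+1}(\gamma)=q_j(\alpha)-c^2\int_j\eta_j^4\Pi_j$.
The last integral is positive, since $\Pi_j$ is a nonzero element of $\A_j^{j-4}$ with nonnegative coefficients.
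Thus $c$ supplies one more negative direction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sdneg}}

\begin{proof}
Put $m=k+4$ and
\[
 N=\begin{pmatrix}W_1+W_3&W_3\\W_3&W_2+W_3\end{pmatrix}
 \oplus\diag(\eta_7,\ldots,\eta_m),
 \qquad M_t=(1-t)N+t\omega_0I_k.
\]
The coefficient of each $V_j$ in $N$ is positive semidefinite, so $M_t$ is a Griffiths positive SD matrix for $0<t\leqslant1$.
Let $\mu(t)$ be the $m$th smallest eigenvalue of $Q_t(\gamma)=\int_m\gamma^2\det M_t$ in the basis $(V_R)$ of $\A_m^2$.
Since $\det M_0=\Pi_m$, Lemma~\ref{lem:negative} gives $\mu(0)<0$.

For $\gamma=\sum_Rx_RV_R$, put $\sigma=\sum_Rx_R$ and $y_i=\sum_{R\ni i}x_R$.
For two-element sets $R$ and $S$, the number $1-|R\cap S|+\delta_{RS}$ is $1$ if they are disjoint and $0$ otherwise.
Hence
\[
 \frac{Q_1(\gamma)}{k!}=\sum_{R\cap S=\varnothing}x_Rx_S
 =\sigma^2-\sum_{i=1}^my_i^2+\sum_Rx_R^2.
\]
On the subspace $y_1=\cdots=y_m$ we have $y_i=2\sigma/m$, and the right side becomes the positive definite form $(1-4/m)\sigma^2+\sum_Rx_R^2$.
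This subspace has codimension at most $m-1$, so $\mu(1)>0$.
Therefore $\mu(t)=0$ for some $t\in(0,1)$, and Lemma~\ref{lem:kernel} with $r=2$ applies to $\det M_t$.
\end{proof}

\section{Open questions}

Chen \cite[Section~6]{Chen26} asks whether, for $(n,k)=(4,2)$, the matrix in Theorem~\ref{thm:main} can be chosen so that its transpose is Nakano positive as well.
The arguments above do not decide this.
They also do not apply to Problem~\ref{prob:DN} when $n-k\leqslant1$, where it becomes a positivity question for the top Chern form.
For that question, see the recent counterexamples of Du \cite{Du}.

\begin{thebibliography}{99}

\bibitem{BS}
B.~Berndtsson and N.~Sibony,
\emph{The $\bar\partial$-equation on a positive current},
Invent. Math. \textbf{147} (2002), 371--428.

\bibitem{BH}
P.~Br\"and\'en and J.~Huh,
\emph{Lorentzian polynomials},
Ann. of Math. (2) \textbf{192} (2020), 821--891.

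\bibitem{Chen22}
Z.~Chen,
\emph{Hodge--Riemann property of Griffiths positive matrices with $(1,1)$-form entries},
arXiv:2211.11578.

\bibitem{Chen26}
Z.~Chen,
\emph{Nakano-positive determinants outside the Hodge--Riemann cone},
arXiv:2609.07964.

\bibitem{DN}
T.-C.~Dinh and V.-A.~Nguy\^en,
\emph{On the Lefschetz and Hodge--Riemann theorems},
Illinois J. Math. \textbf{57} (2013), 121--144.

\bibitem{Du}
Y.-H.~Du,
\emph{Griffiths positivity does not imply positivity of the top Chern form},
arXiv:2610.05931.

\bibitem{LS}
E.~H.~Lieb and A.~D.~Sokal,
\emph{A general Lee--Yang theorem for one-component and multicomponent ferromagnets},
Comm. Math. Phys. \textbf{80} (1981), 153--179.

\bibitem{MSS}
A.~W.~Marcus, D.~A.~Spielman, and N.~Srivastava,
\emph{Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem},
Ann. of Math. (2) \textbf{182} (2015), 327--350.

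\bibitem{RSW}
J.~Ross, H.~S\"u\ss, and T.~Wannerer,
\emph{Dually Lorentzian polynomials},
arXiv:2304.08399.

\bibitem{RT}
J.~Ross and M.~Toma,
\emph{Hodge--Riemann bilinear relations for Schur classes of ample vector bundles},
arXiv:1905.13636v3.

\bibitem{Timorin}
V.~A.~Timorin,
\emph{Mixed Hodge--Riemann bilinear relations in a linear context},
Funct. Anal. Appl. \textbf{32} (1998), 268--272.

\end{thebibliography}

\end{document}
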